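\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Sharp limits of the gravitational lensing test of the brane-world Weyl fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The traceless Weyl fluid induced on a brane by the bulk can reproduce galactic rotation curves, and weak field calculations indicate that lensing separates it from dark matter. We determine the scope of this test in the full nonlinear theory, with no equation of state. A regular spherical Weyl halo deflects light by between $3/4$ and $1$ times the angle of any spherical particle halo with the same rotation curve and baryons. Both constants are optimal, and the reported $18\%$ enhancement and critical radius do not occur. Without spherical symmetry the upper bound is lost. Every static dark matter halo is a limit of exact Weyl fluid solutions with the same redshift function and the same fluid baryons, in such a way that all light rays and all particle orbits converge, on any bounded region and time interval. The geometries that can be imitated are precisely those whose dark energy density is at least the sum of the dark pressures. For a spherical limit with a given rotation curve, the possible deflections fill a half-line that starts at the spherical Weyl value. We also find the least mean square metric gradient needed for the imitation.
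\end{abstract}

\maketitle

\section{Introduction}

In the Randall--Sundrum scenario \cite{RS} the observed Universe is a hypersurface in a five-dimensional bulk. The bulk Weyl curvature enters the four-dimensional field equations as a traceless source \cite{SMS}, called the Weyl fluid. Its stresses are not determined by the equations on the brane.

This freedom has been used to explain the rotation of galaxies without dark particles \cite{MH,HC,Gergely}. Since rotation curves can be fitted in either picture, a second observable is needed. Light deflection is the natural choice, because it responds to stresses differently from slow orbits \cite{BK,FV}.

Wong, Harko, Cheng and Gergely \cite{WHCG} computed the deflection for several spherical Weyl halos. They reported an $18\%$ excess over dark matter where the rotation curve is flat. For a linear equation of state they also reported a critical radius, inside which the Weyl contribution is negative. Pal, Bharadwaj and Kar \cite{PBK}, and Pal and Kar \cite{PK}, had instead found a deficit. Their relation between the Weyl, dark matter and purely baryonic deflections can be written as
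\begin{equation}
\delta_W\simeq\tfrac34\,\delta_{DM}+\tfrac14\,\delta_b .
\label{pal}
\end{equation}
It needs no equation of state, and it is the most general result known to us. It does assume spherical symmetry and linearized field equations. All these works conclude that lensing can in principle tell the two models apart.

Our aim is to remove both assumptions. In spherical symmetry we prove the exact and optimal bounds $\frac34\delta_{DM}\le\delta_W\le\delta_{DM}$ (Theorem~\ref{t1}). Without symmetry we characterize the static geometries whose orbits and light rays a Weyl fluid can imitate (Theorem~\ref{t2}). They include every cold dark matter halo. The lensing test is therefore one-sided, and Theorem~\ref{t3} gives the sharp amount of small-scale structure needed to evade its other side.

The construction uses the averaged curvature of rapid metric oscillations, an idea due to Isaacson and Burnett \cite{Isaacson,Burnett}. In Riemannian geometry, Lohkamp \cite{Lohkamp} showed that uniformly small changes of a metric can lower its scalar curvature (see also \cite{ART}), while Gromov \cite{Gromov,Bamler} showed that lower bounds on it survive uniform limits. Recently Wan \cite{Wan}, answering a question of Huneau and Luk \cite{HL}, proved that metrics of nonnegative scalar curvature are limits of exactly scalar-flat ones. Further exact results appear in \cite{recent}.

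Convergence of the metric, which these results provide, is not enough for lensing. The forces exerted by the oscillations do not become small, and they act coherently on rays that travel along the crests. The new ingredient here is a construction that controls every geodesic, including such rays, and that keeps the redshift function and the baryons exactly fixed.

Section~\ref{s2} sets up the field equations. Spherical halos are treated in Section~\ref{s3}, and the non-spherical solutions are built in Section~\ref{s4}. Their lensing properties are derived in Section~\ref{s5}, and Section~\ref{s6} discusses the results. We set $G=c=1$.

\section{The Weyl fluid on a static brane}\label{s2}

\subsection{The field equations}

On a $Z_2$-symmetric brane with vanishing effective cosmological constant \cite{SMS},
\begin{equation}
G_{\mu\nu}=8\pi T_{\mu\nu}+k_5^4S_{\mu\nu}-E_{\mu\nu},
\qquad \nabla^\mu T_{\mu\nu}=0 .
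\label{ein}
\end{equation}
Here $T_{\mu\nu}$ describes the baryons, $S_{\mu\nu}$ is quadratic in $T_{\mu\nu}$, and $E_{\mu\nu}$ is the projected bulk Weyl tensor. Since $E^\mu_\mu=0$,
\begin{equation}
R=\tau,\qquad \tau\equiv-8\pi T^\mu_\mu-k_5^4S^\mu_\mu .
\label{trace}
\end{equation}
Conversely, if a metric and a conserved $T_{\mu\nu}$ obey Eq.~(\ref{trace}), then Eq.~(\ref{ein}) defines a traceless $E_{\mu\nu}$, whose conservation law follows from the Bianchi identity. We call such a solution a \emph{Weyl brane}.

When comparing with general relativity we drop $S_{\mu\nu}$, as is usual at galactic densities. Then $\tau=8\pi(\rho_b-\sum_ip_{b,i})$, where the $p_{b,i}$ are the principal pressures. The proofs of Theorems~\ref{t2} and \ref{t3} work for any smooth $\tau$ and do not need this simplification.

\subsection{Dark matter halos}

A dark matter halo is a static solution of Einstein's equations containing the baryons and a dark component. It satisfies
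\begin{equation}
D\equiv R-\tau=8\pi\Big(\rho_d-\sum_ip_{d,i}\Big).
\label{D}
\end{equation}
Any gas of particles, cold or hot and with any velocity anisotropy, has nonnegative pressures whose sum does not exceed its energy density. We therefore use the term \emph{particle halo} for a halo with $\tau\ge0$, $D\ge0$ and nonnegative total pressures. All fields are taken to be smooth.

\section{Gravitational lensing by spherical Weyl halos}\label{s3}

\subsection{The metric for an arbitrary rotation curve}

Consider a metric with a regular centre,
\begin{equation}
ds^2=-e^{\nu}dt^2+e^{\lambda}dr^2+r^2d\Omega^2 ,
\qquad w(r)\equiv v_{tg}^2=\frac{r\nu'}{2},
\end{equation}
where $v_{tg}$ is the speed of circular orbits. We assume only $0\le w<1$. The scalar curvature is given by
\begin{equation}
r^2R=2-(2+w)\,r\,(e^{-\lambda})'-2(1+w+w^2+rw')\,e^{-\lambda}.
\end{equation}
The linearity of this equation in $e^{-\lambda}$ is well known \cite{BronKim}. The slope $w'$, which has no definite sign, disappears if we use the variable
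\begin{equation}
Z=1-e^{-\lambda}\left(1+\frac w2\right)^2 .
\end{equation}
Substitution, together with $4(1+w+w^2)-(2+w)^2=3w^2$, gives
\begin{equation}
rZ'+\beta Z=\frac{3w^2}{2(2+w)}+\frac{2+w}{4}\,r^2R,
\qquad \beta=\frac{2(1+w+w^2)}{2+w}\ge1 .
\label{Zode}
\end{equation}
Nonzero homogeneous solutions diverge at least as fast as $1/r$ at the centre. Hence the only regular solution is
\begin{equation}
Z(r)=\int_0^r{\cal K}(r,s)\left[\frac{3w^2}{2(2+w)}+\frac{2+w}{4}\,s^2R\right]\frac{ds}{s},
\qquad
{\cal K}(r,s)=\exp\left(-\int_s^r\beta\,\frac{dr'}{r'}\right),
\label{Z}
\end{equation}
with the bracket evaluated at $s$. The kernel is positive. For a fixed rotation curve, $Z$ therefore increases with $R$.

\subsection{The deflection angle}

A ray of impact parameter $b$ makes an acute angle $\chi$ with the radial direction, where
\begin{equation}
r\,e^{-\nu/2}\sin\chi=b .
\label{snell}
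\end{equation}
Differentiation gives $(1-w)\,dr/r=-\cot\chi\,d\chi$. Also $r|d\phi|=\tan\chi\;e^{\lambda/2}|dr|$, so that $|d\phi|=e^{\lambda/2}|d\chi|/(1-w)$.

Let the ray pass its closest approach between a source and an observer, where $\chi$ equals $\chi_S$ and $\chi_O$. Its deflection is the swept angle minus the flat space value $\pi-\chi_S-\chi_O$, which is the finite distance definition of \cite{Ishihara}. Thus
\begin{equation}
\delta=\int_{\rm ray}\left[\frac{1+w/2}{(1-w)\sqrt{1-Z}}-1\right]d\chi,
\qquad
\int_{\rm ray}\equiv\int_{\chi_S}^{\pi/2}+\int_{\chi_O}^{\pi/2}.
\label{delta}
\end{equation}
The usual asymptotic angle corresponds to $\chi_S=\chi_O=0$.

We compare metrics with the same $\nu$, using rays with the same $b$ and the same end radii. By Eq.~(\ref{snell}) they share the function $r(\chi)$. It follows that \emph{for a fixed rotation curve, $\delta$ is an increasing functional of the scalar curvature}.

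\subsection{Comparison with dark matter}

Take a spherical particle halo. The conservation law of its baryons,
\[
p_r'+\tfrac12(\rho+p_r)\nu'+\frac2r(p_r-p_t)=0,
\]
does not contain $\lambda$. The same baryons are therefore in equilibrium in any spherical metric with the same $\nu$. Setting $R=\tau$ in Eq.~(\ref{Z}) and using $\tau\ge0$ and $D\ge0$, we find
\begin{equation}
0\le Z_W\le Z_{DM}<1 .
\end{equation}
So the corresponding regular spherical Weyl brane exists, it is unique, and $\delta_W\le\delta_{DM}$.

Now define an angle that depends on the rotation curve alone,
\begin{equation}
\delta_0=\int_{\rm ray}\frac{2w}{1-w}\,d\chi .
\end{equation}
Since $Z_W\ge0$, the integrand of Eq.~(\ref{delta}) for the Weyl brane is at least $3w/[2(1-w)]$. Hence $\delta_W\ge\frac34\delta_0$. For the particle halo, the radial Einstein equation reads $e^{-\lambda}(1+2w)=1+8\pi r^2p_r^{\rm tot}\ge1$. Hence $e^{\lambda/2}\le1+w$, which gives $\delta_{DM}\le\delta_0$.

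If $D>0$ somewhere inside the largest radius of the ray, Eq.~(\ref{Z}) gives $\delta_W<\delta_{DM}$. In that case $\delta_W>\frac34\delta_0$ as well. Indeed, equality would force $Z_W=0$ on the ray, then $w=0$ on it, and finally $\delta_{DM}=\delta_W=0$.

The remainder can be bounded when the baryons are test particles, so that $\tau=0$. The right side of Eq.~(\ref{Zode}) is then $\beta Z_*(w)$, where
\begin{equation}
Z_*(w)=\frac{3w^2}{4(1+w+w^2)}
\end{equation}
is increasing. Since $\int_0^r{\cal K}\beta\,ds/s=1$, a bound $w\le w_*$ implies $Z_W\le Z_*(w_*)$. The difference $\delta_W-\frac34\delta_0$ is the integral of
\[
\frac{1+w/2}{1-w}\left[(1-Z_W)^{-1/2}-1\right]
\]
over a range of length at most $\pi$. This expression increases with $w$ and with $Z_W$, so we may replace them by $w_*$ and $Z_*(w_*)$. We have proved the following.

\begin{theorem}\label{t1}
Every regular spherical particle halo with $0\le w<1$ has a unique regular spherical Weyl counterpart with the same $\nu$ and the same baryons. For every ray,
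\begin{equation}
\tfrac34\,\delta_{DM}\le\tfrac34\,\delta_0\le\delta_W\le\delta_{DM}\le\delta_0 .
\label{chain}
\end{equation}
If $D>0$ somewhere inside the largest radius of the ray, then $\frac34\delta_{DM}<\delta_W<\delta_{DM}$. If $\tau=0$ and $w\le w_*<1$, then
\begin{equation}
0\le\delta_W-\tfrac34\,\delta_0
\le\pi\,\frac{\sqrt{1+w_*+w_*^2}-1-w_*/2}{1-w_*}
\le\frac{3\pi w_*^2}{8(1-w_*)} .
\label{rem}
\end{equation}
\end{theorem}

\subsection{Flat rotation curves and optimality}

Let $\tau=0$, and let $w$ rise monotonically to a constant $w_*$ outside a core. As the particle halo take the Einstein cluster $e^\lambda=1+2w$. It has $\rho\ge0$, $p_r=0$ and $2p_t=w\rho$, so it is admissible. At large radii $Z_W\to Z_*(w_*)$. As $b\to\infty$, the asymptotic deflections therefore tend to
\begin{equation}
\delta_W=\pi\left[\frac{\sqrt{1+w_*+w_*^2}}{1-w_*}-1\right],
\qquad
\delta_{DM}=\pi\left[\frac{\sqrt{1+2w_*}}{1-w_*}-1\right].
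\end{equation}
Their ratio tends to $3/4$ as $w_*\to0$ and to $1$ as $w_*\to1$. Both constants in $\frac34\delta_{DM}\le\delta_W\le\delta_{DM}$ are thus optimal. The same example saturates the first upper bound in Eq.~(\ref{rem}).

For small $w_*=v^2$ the two angles are $3\pi v^2/2$ and $2\pi v^2$, as in \cite{PK}. The first agrees with \cite{WHCG}, where it was compared with $4v^2$ to obtain the $18\%$ enhancement. The value $4v^2$ results from inserting the mass inside a sphere of radius $b$ into $4M/b$. That formula requires the mass inside a cylinder of radius $b$, which is larger here by the factor $\pi/2$.

\subsection{The linear equation of state}

At first order Eq.~(\ref{Z}) gives $Z_W=w_b\equiv M_b(r)/r$, where $M_b(r)$ is the enclosed baryonic mass. Equation~(\ref{delta}) then reduces to Eq.~(\ref{pal}), or
\begin{equation}
\delta_W-\delta_b=\frac32\int_{\rm ray}(w-w_b)\,d\chi .
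\end{equation}
A regular spherical Weyl halo that raises the rotation curve therefore also raises the deflection.

The linear equation of state used in \cite{Gergely,WHCG} gives $w-w_b=\gamma[1-(r/r_c)^{\alpha-1}]$ for $r\ge r_c$, with $\gamma>0$ and $\alpha<1$. For all $b\ge r_c$,
\begin{equation}
\delta_W-\delta_b=\frac{3\pi\gamma}{2}-3\gamma\int_0^{\pi/2}\left(\frac{r_c\sin\chi}{b}\right)^{1-\alpha}d\chi>0 .
\end{equation}
There is no critical radius. In \cite{WHCG} the constant term is $\pi\gamma/2$, because the power law factor in $e^\nu$ was replaced by unity. That factor has the exponent $2v_{tg\infty}^2=2\gamma$ and supplies the missing $\pi\gamma$. The additional mass parameter allowed there is the homogeneous solution $Z\propto1/r$, which a regular centre excludes.

\section{Weyl halos without spherical symmetry}\label{s4}

\subsection{The imitation problem}

Consider an arbitrary static metric
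\begin{equation}
g=-N^2dt^2+h_{ij}\,dx^idx^j,\qquad R[g]=R[h]-\frac{2\Delta_hN}{N},
\label{static}
\end{equation}
with $N>0$ on an open set ${\cal O}\subset\mathbb R^3$. From now on the gravitating baryons are perfect fluids at rest, or are absent. Their equilibrium condition, $dp=-(\rho+p)\,d\ln N$, does not involve $h$. We keep the notation $D=R[g]-\tau$.

Geodesics are generated in the time $t$ by the Hamiltonian $N(m^2+h^{ij}p_ip_j)^{1/2}$. We normalize the conserved energy to one. Every timelike or null geodesic $z=(x,p)$ then obeys
\begin{equation}
\dot x^i=N^2h^{ij}p_j,\qquad
\dot p_i=-\partial_i\ln N-\tfrac12N^2\,\partial_ih^{jl}\,p_jp_l,\qquad
N^2h^{ij}p_ip_j\le1 .
\label{geo}
\end{equation}
Below, $V$ denotes an open set with compact closure in ${\cal O}$. It may be large enough to contain the source, the lens and the observer.

\begin{theorem}\label{t2}
The following statements are equivalent.

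(a) $D\ge0$ on ${\cal O}$.

(b) On every $V$, $g$ is a uniform limit of static Weyl branes whose baryonic traces converge uniformly to $\tau$.

(c) On every $V$ there are, for all large $n$, smooth Weyl branes $g_n=-N^2dt^2+h_n$ with the same $N$ and the same baryons as $g$, with $|h_n-h|\le C/n$, and with the following property. For each $T$ there is a constant $C_T$, independent of $n$, such that any causal geodesics $z$ of $g$ and $z_n$ of $g_n$ satisfy
\begin{equation}
|z_n(t)-z(t)|\le C_T\left(|z_n(0)-z(0)|+n^{-1/2}\right)
\label{shadow}
\end{equation}
for $0\le t\le T$, as long as both remain in $V$.
\end{theorem}

By Eq.~(\ref{D}), every particle halo satisfies (a). Clearly (c) implies (b).

That (b) implies (a) follows from Gromov's theorem, in the form of Theorem 1 of \cite{Bamler}: if $C^2$ Riemannian metrics on a possibly open manifold have scalar curvature at least a continuous function $f$, and converge locally uniformly to a $C^2$ metric, then the limit has scalar curvature at least $f$. The Riemannian metric $\bar g=N^2dt^2+h$ has the same scalar curvature as $g$, and likewise for each member of the sequence. We apply the theorem with $f=\tau-\eta$ and let the constant $\eta>0$ tend to zero.

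We prove that (a) implies (c) in three steps.
\begin{enumerate}
\item Add $n$ weak static ripples to $h$, whose joint effect lowers the mean scalar curvature by nearly $D$.
\item Correct the spatial metric conformally, so that $R=\tau$ holds exactly.
\item Show that a geodesic can be resonant with at most two ripples at a time, unless it is so slow that their total force is small.
\end{enumerate}
The wavelength parameter $\epsilon$ is chosen after $n$. Constants $C$ and symbols $O(\cdot)$ are independent of both. Constants $C_n$ and symbols $O_n(\cdot)$ may depend on $n$, but not on $\epsilon$.

\subsection{The rippled metric}

For two metrics $g$ and $g'$ let $B=\Gamma'-\Gamma$. Expressing the Ricci tensor of $g$ through the connection of $g'$ and contracting gives, in either signature,
\begin{equation}
R[g']=g'^{\mu\nu}R_{\mu\nu}[g]+\nabla'_\sigma X^\sigma+Q,
\label{id}
\end{equation}
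where
\begin{equation}
X^\sigma=g'^{\mu\nu}B^\sigma_{\mu\nu}-g'^{\sigma\nu}B^\mu_{\mu\nu},
\qquad
Q=g'^{\mu\nu}\left(B^\rho_{\mu\sigma}B^\sigma_{\nu\rho}-B^\sigma_{\mu\nu}B^\rho_{\rho\sigma}\right).
\end{equation}

Choose the constant covectors $k_a=(1,a,a^2)$, $a=1,\dots,n$. By the Vandermonde determinant, \emph{any three of them are linearly independent}. Applying the Gram--Schmidt process for $h$ to $(k_a,dx^2,dx^3)$ gives smooth orthonormal covectors $e_a$ and $e_a'$ orthogonal to $k_a$. Set
\begin{equation}
A_a=\frac{2}{|k_a|}\sqrt{\frac{D+1/n}{n}}\;\left(e_a\otimes e_a-e_a'\otimes e_a'\right),
\end{equation}
where norms and indices refer to $h$. These tensors are smooth because $D\ge0$. They are traceless, transverse to $k_a$, and satisfy
\begin{equation}
|k_a|^2|A_a|^2=\frac8n\left(D+\frac1n\right).
\label{amp}
\end{equation}
Define $\tilde g=-N^2dt^2+\tilde h$ by
\begin{equation}
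\tilde h=h+\epsilon\sum_{a=1}^nA_a\cos\vartheta_a,\qquad \vartheta_a=\frac{k_a\cdot x}{\epsilon}.
\end{equation}

We apply Eq.~(\ref{id}) with $g'=\tilde g$. The components of $B$ with a time index are $O_n(\epsilon)$, and
\begin{equation}
B^l_{ij}=-\frac12\sum_a\left(k_{ai}A^l_{aj}+k_{aj}A^l_{ai}-k_a^lA_{aij}\right)\sin\vartheta_a+O_n(\epsilon).
\label{B}
\end{equation}
Both traces of the leading term vanish. All quantities are smooth functions of $(x,\vartheta,\epsilon)$, periodic in the phases. Hence $X=\epsilon Y(x,\vartheta)+O_n(\epsilon^2)$, with $Y$ a trigonometric polynomial of degree at most two, and
\[
\tilde\nabla_\sigma X^\sigma=\sum_ak_{ai}\frac{\partial Y^i}{\partial\vartheta_a}+O_n(\epsilon).
\]
This sum has no term independent of the phases. In $Q$, the coefficient of $\sin^2\vartheta_a$ is $-\frac14|k_a|^2|A_a|^2$, and products of different ripples oscillate. By Eq.~(\ref{amp}) the mean of $Q$ is $-(D+1/n)$. We conclude that
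\begin{equation}
R[\tilde g]=\tau-\frac1n+\sum_\kappa c_\kappa(x)\,e^{i\kappa\cdot x/\epsilon}+O_n(\epsilon).
\label{Rtilde}
\end{equation}
The $c_\kappa$ are smooth and independent of $\epsilon$, with $c_{-\kappa}=\overline{c_\kappa}$. The sum runs over $\pm k_a$, $\pm2k_a$ and $\pm k_a\pm k_{a'}$ with $a\ne a'$, none of which is zero.

\subsection{Exact solution of the trace equation}

Replacing a spatial metric $h$ by $u^4h$ at fixed $N$ changes the scalar curvature in Eq.~(\ref{static}) to
\begin{equation}
u^{-5}\left(-8\Delta_hu-4\langle d\ln N,du\rangle_h+R[g]\,u\right).
\label{conf}
\end{equation}
We first remove the oscillating terms of Eq.~(\ref{Rtilde}) by taking
\begin{equation}
\hat h=u_0^4\tilde h,\qquad
u_0=1-\epsilon^2\sum_\kappa\frac{c_\kappa}{8|\kappa|^2}\,e^{i\kappa\cdot x/\epsilon}.
\end{equation}
Equation~(\ref{conf}) gives $R[\hat g]=\tau-1/n+O_n(\epsilon)$ for $\hat g=-N^2dt^2+\hat h$. Moreover, the coefficients of
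\[
\Delta_{\hat h}=\hat h^{ij}\partial_i\partial_j-\hat h^{ij}\hat\Gamma^l_{ij}\partial_l
\]
differ from those of $\Delta_h$ by $O_n(\epsilon)$. This holds because the leading term of Eq.~(\ref{B}) is traceless and $du_0=O_n(\epsilon)$.

It remains to solve
\begin{equation}
-8\Delta_{\hat h}u-4\langle d\ln N,du\rangle_{\hat h}+R[\hat g]\,u=\tau u^5,
\qquad u|_{\partial\Omega}=1,
\label{ell}
\end{equation}
on a smoothly bounded open set $\Omega\supset\overline V$ with compact closure in ${\cal O}$. If $\hat h$ and $R[\hat g]$ are replaced by $h$ and $\tau$, then $u=1$ is a solution. The linearization there is
\begin{equation}
L\varphi=-8N^{-1/2}\,{\rm div}_h\!\left(N^{1/2}\nabla\varphi\right)-4\tau\varphi .
\end{equation}
This operator is self-adjoint for the weight $N^{1/2}\sqrt{\det h}$. By the min-max principle and unique continuation, each Dirichlet eigenvalue strictly decreases when $\partial\Omega$ is pushed outwards. In a family of parallel domains, zero is thus an eigenvalue for at most countably many members. We fix $\Omega$, independently of $n$ and $\epsilon$, so that it is not. Then $L$ is an isomorphism from $W^{2,4}(\Omega)\cap W^{1,4}_0(\Omega)$ onto $L^4(\Omega)$.

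In three dimensions $W^{2,4}(\Omega)\subset C^1(\overline\Omega)$. Equation~(\ref{ell}) therefore depends smoothly on $u-1$ in this space, and on its coefficients in the supremum norm. For large $n$ and small $\epsilon$, the implicit function theorem gives a solution with
\[
\|u-1\|_{C^1}\le C\left(n^{-1}+C_n\epsilon\right).
\]
It is positive, and it is smooth by elliptic regularity.

Put $h_n=(uu_0)^4\tilde h$. Then $R[g_n]=\tau$ exactly. The baryons remain in equilibrium since $N$ is unchanged, so $g_n$ is a Weyl brane. For $\epsilon$ small enough, $\|uu_0-1\|_{C^1}\le C/n$. Equation~(\ref{amp}) gives $\sum_a|k_a||A_a|\le Cn^{1/2}$, and so
\begin{equation}
h_n^{jl}=h^{jl}+O(n^{-1}),\qquad
\partial_ih_n^{jl}=\partial_ih^{jl}+\sum_ak_{ai}A_a^{jl}\sin\vartheta_a+O(n^{-1/2}).
\label{dh}
\end{equation}

\subsection{Convergence of orbits and light rays}

Write Eq.~(\ref{geo}) for $g$ as $\dot z={\cal F}(z)$. Causal geodesics have $|p|\le C$, and ${\cal F}$ is Lipschitz on the corresponding compact subset of phase space. By Eq.~(\ref{dh}), a causal geodesic of $g_n$ satisfies
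\begin{equation}
\dot z_n={\cal F}(z_n)+\Big(0,\ \sum_aF_a\sin\vartheta_a\Big)+O(n^{-1/2}),
\qquad
F_{ai}=-\tfrac12N^2k_{ai}A_a^{jl}p_jp_l .
\label{pert}
\end{equation}
Equation~(\ref{amp}) and the first of Eqs.~(\ref{geo}) imply
\begin{equation}
|F_a|\le Cn^{-1/2}|\dot x|^2,\qquad |\dot x|\le C .
\label{Fa}
\end{equation}
Let $\omega_a=k_a\cdot\dot x$, so that $\dot\vartheta_a=\omega_a/\epsilon$. The first derivatives of $h_n$ are bounded independently of $\epsilon$. Hence $|\dot F_a|+|\dot\omega_a|\le C_n$.

Any three of the $k_a$ form a basis. So there is a number $\sigma_n>0$ such that $|\dot x|\le n^{-1/2}$ whenever three of the $|\omega_a|$ are below $\sigma_n$. Choose a smooth function $0\le\zeta(\omega)\le1$ that vanishes for $|\omega|\le\sigma_n/2$ and equals one for $|\omega|\ge\sigma_n$.

The nonresonant part of each force is estimated by one integration by parts:
\begin{equation}
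\int_0^t\zeta(\omega_a)F_a\sin\vartheta_a\,dt'
=-\epsilon\int_0^t\frac{\zeta(\omega_a)F_a}{\omega_a}\,d(\cos\vartheta_a)
=(1+t)\,O_n(\epsilon).
\label{nonres}
\end{equation}
We take $\epsilon$ so small that the sum of these $n$ terms is at most $(1+t)\,n^{-1/2}$. This choice does not depend on $t$ or on the geodesic.

The remaining force is $\sum_a[1-\zeta(\omega_a)]F_a\sin\vartheta_a$. If at most two of its terms are nonzero at a given instant, it is $O(n^{-1/2})$ by Eq.~(\ref{Fa}). If three or more are nonzero, then $|\dot x|^2\le1/n$. In that case Eq.~(\ref{Fa}) bounds the whole sum by $n\cdot Cn^{-1/2}\cdot n^{-1}=Cn^{-1/2}$.

Integrating Eq.~(\ref{pert}) and subtracting the equation for $z$, we obtain
\begin{equation}
|z_n(t)-z(t)|\le|z_n(0)-z(0)|+C(1+t)\,n^{-1/2}+C\int_0^t|z_n-z|\,dt' .
\end{equation}
Gronwall's inequality yields Eq.~(\ref{shadow}). This completes the proof of Theorem~\ref{t2}.

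\subsection{Embedding in the bulk}

Suppose that $g$ and the baryonic fields are analytic, and keep the quadratic term in $\tau$. Then $A_a$ and $u_0$ are analytic, and so is $u$ by elliptic regularity.

With the extrinsic curvature given by the junction condition, the Gauss and Codazzi constraints are Eq.~(\ref{trace}) and baryon conservation \cite{SMS}. Analytic data obeying these constraints extend to a five-dimensional Einstein metric near the brane, by the Cauchy--Kowalewski theorem \cite{SW}. Each $g_n$ thus has a bulk in the same local sense as the spherical solutions of \cite{WHCG}.

\section{Lensing and rotation curves of non-spherical Weyl halos}\label{s5}

\subsection{The observable quantities}

Take for $g$ any particle halo. If a geodesic of $g$ stays in a compact subset of $V$ up to time $T$, then by Eq.~(\ref{shadow}) the geodesics of $g_n$ that start close to it also stay in $V$, for large $n$. Circular orbits, and hence the rotation curve, are reproduced to any prescribed accuracy for any prescribed number of revolutions. Gravitational redshifts agree exactly.

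Now trace light rays back from an observer to a source surface that they cross transversally. Their end points and travel times converge, uniformly over a compact field of view. The image of a source with continuous surface brightness therefore converges uniformly, and so do its flux and its brightness moments. The same sequence of branes does this for all observers and all lines of sight.

\subsection{The range of the deflection angle}

Fix a spherical rotation curve with $0\le w<1$, and spherical fluid baryons with $0\le r^2\tau<2$. In galaxies $r^2\tau$ is of order $v_{tg}^2$ or less. Fix also a ray with finite end radii. Consider all regular spherical metrics with these data that are uniform limits of static Weyl branes, where the branes need have no symmetry. We claim that their deflections form exactly the set
\begin{equation}
\{\delta\}=[\,\delta_W,\infty).
\label{range}
\end{equation}

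In terms of $F=1-Z$, Eq.~(\ref{Zode}) reads
\begin{equation}
rF'+\beta F=\tfrac14(2+w)(2-r^2R).
\label{F}
\end{equation}
For $R=\tau$ the right side is positive, so $F>0$ and the spherical Weyl brane exists. By Theorem~\ref{t2}, the metrics in question are those with $R\ge\tau$. The monotonicity found in Section~\ref{s3} gives $\delta\ge\delta_W$.

For the converse take $R=\tau+s\Theta$ with $s\ge0$. Here $\Theta\ge0$ is a nonzero smooth function, supported in an interval strictly between the smallest and largest radii of the ray. The solution $F_s$ depends affinely on $s$ and is nonincreasing in $s$. Let $s_*$ be the first value at which it has a zero in this interval.

Below the interval $F_s$ is unchanged. Above it, $F_s>0$ for $s\le s_*$ by Eq.~(\ref{F}). The zero of $F_{s_*}$ is therefore a minimum, and so it is at least double. Hence the integral (\ref{delta}) diverges at $s=s_*$. By monotone convergence, $\delta$ grows continuously from $\delta_W$ to infinity as $s$ runs over $[0,s_*)$. This proves Eq.~(\ref{range}).

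By Eq.~(\ref{shadow}), each value in this range is approached by actual light rays of exact Weyl branes.

\subsection{The least structure needed to imitate dark matter}

We finally determine how far an imitating brane must depart from the smooth geometry. The computation is of the Isaacson--Burnett type \cite{Isaacson,Burnett}; defects of scalar-flat sequences are also studied in the first paper of \cite{recent}.

Take any sequence as in Theorem~\ref{t2}(b). Pass to the Riemannian metrics and put $q_n=\bar g_n-\bar g$. Derivatives and norms refer to $\bar g$, and $d\mu=N\sqrt{\det h}\,d^3x$. We seek a lower bound on $\liminf\int_V|\nabla q_n|^2d\mu$, so we may pass to a subsequence that realizes it and assume these integrals bounded. We drop the index on $q_n$.

Let $J={\rm div}\,q$ and $I=d({\rm tr}\,q)$. The quantities in Eq.~(\ref{id}) are
\begin{align}
X&=J-I+O(|q||\nabla q|),\\
Q&=-\tfrac14|\nabla q|^2+\tfrac12\nabla_\sigma q_{\mu\nu}\nabla^\mu q^{\sigma\nu}
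-\tfrac12\langle J,I\rangle+\tfrac14|I|^2+O(|q||\nabla q|^2).
\end{align}
Multiply Eq.~(\ref{id}) by a smooth function $0\le\varphi\le1$ of compact support in $V$, and integrate with the volume element of $\bar g_n$. Since $q\to0$ uniformly, the error terms vanish in the limit. So does the divergence term, after its derivatives are moved onto $\varphi$. Two integrations by parts turn the second term of $Q$ into $\frac12|J|^2$, up to errors of order $|q||\nabla q|+|q|^2$. Completing the square gives
\begin{equation}
4\int_V\varphi D\,d\mu=\lim_{n\to\infty}\int_V\varphi\left(|\nabla q|^2-|J|^2-|J-I|^2\right)d\mu .
\end{equation}
We drop the two negative terms and let $\varphi$ increase to one.

For the branes of Section~\ref{s4}, $\nabla q_n=-\sum_ak_a\otimes A_a\sin\vartheta_a+O(n^{-1/2})$. By Eq.~(\ref{amp}), the squared $L^2$ norm of this sum tends to $4\int_V(D+1/n)\,d\mu$ as $\epsilon\to0$. We have obtained the following result.

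\begin{theorem}\label{t3}
Every sequence as in Theorem~\ref{t2}(b) satisfies
\begin{equation}
\liminf_{n\to\infty}\int_V|\nabla q_n|^2\,d\mu\ \ge\ 4\int_VD\,d\mu .
\end{equation}
The branes of Theorem~\ref{t2}(c) can be chosen so that equality holds.
\end{theorem}

For cold dark matter, the least mean square gradient is therefore $32\pi\rho_d$. If instead $\nabla q_n\to0$ in $L^2$, then $D=0$. A regular spherical limit then has exactly the deflection $\delta_W$ of Theorem~\ref{t1}.

\section{Discussion and concluding remarks}\label{s6}

For regular spherical halos the lensing test holds at any field strength, for any rotation curve with $0\le v_{tg}<1$ and any equation of state. The Weyl fluid bends light less than particle dark matter, by at most one quarter.

This deficit does not follow from the brane field equations alone. Once small-scale anisotropy is allowed, no measurement of orbits or ray paths with finite accuracy and duration separates a static particle halo from all Weyl fluids. What survives is a lower bound. For a spherical mean geometry it reads $\delta\ge\delta_W\ge\frac34\delta_0$, and by Eq.~(\ref{range}) there is no further restriction on the deflection of a given ray. A measurement of $\delta=\delta_{DM}$ would exclude the spherical Weyl halo, and would force any imitation to carry the structure required by Theorem~\ref{t3}.

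That theorem also explains why Eq.~(\ref{pal}) misses these solutions. An isothermal halo has $D\simeq2v^2/r^2$, so the ripples have root mean square gradient $2\sqrt2\,v/r$. Their amplitude can be arbitrarily small. Their squared gradient, which linear theory discards, is nevertheless comparable with the curvature of the halo.

The results have definite limits. The curvature of $g_n$ is unbounded along the sequence, so we make no claim about tidal measurements below the ripple wavelength or about the magnification of ideal point sources. In Theorem~\ref{t2}, baryons other than perfect fluids at rest are treated as test particles. We have not shown that the rippled halos form dynamically or are stable. As in \cite{WHCG}, the bulk is constructed only near the brane. Global regularity of the bulk may exclude these solutions, as it may exclude the spherical ones. Some input of that kind, or a bound on small-scale structure, is necessary for a two-sided lensing test of the Weyl fluid.

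\end{document}
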